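\documentclass{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Ess}{\mathrm{Ess}}
\newcommand{\Reduce}{\mathsf{Reduce}}
\newcommand{\type}{\mathtt{type}}
\newcommand{\last}{\mathtt{last}}

\begin{document}

\title{Minimum Path Cover with Subpolynomial Dependence on the Width,
and Faster Co-Linear Chaining on DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dynamic programming on a directed acyclic graph (DAG) can be sped up with a
\emph{minimum path cover}, whose size $k$ is the \emph{width} of the DAG.
Kuosmanen et al.\ (2017) computed such a cover in $O(k|E|\log|V|)$ time and
applied it to co-linear chaining. The best bounds obtained since then are
$O(k^2|V|+|E|)$ and $|E|^{1+o(1)}$. The first is quadratic in $k$, and the
second is superlinear even for constant $k$.

First, we give a deterministic algorithm running in time
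$O(|E|+\min(|E|,k|V|)\cdot k^{o(1)})$. It returns a maximum antichain, a
minimum chain partition, and a flow encoding a minimum path cover. It reduces
the problem to minimum-cost flows in networks whose size does not grow with the
input, and it rests on the fact that $k^2$ nodes determine the widths of all
up-sets of a DAG. Replacing $k^{o(1)}$ by a polylogarithm of $k$ would give
bipartite matching in near-linear time. Conversely, this replacement follows
from any near-linear minimum-cost flow algorithm.

Second, we solve overlap-limited co-linear chaining of $N$ anchors in expected
time $O(|E|+k\min(|E|,k|V|)+kN+N\log^2N)$. Thus the number of anchors is
multiplied by $k+\log^2N$ instead of $k\log N$.
\end{abstract}

\section{Introduction}

A \emph{minimum path cover} (MPC) of a DAG $G=(V,E)$ is a smallest family of
paths, not necessarily disjoint, that together visit all nodes. By Dilworth's
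theorem~\cite{Dil}, its size $k$ is also the largest number of pairwise
unreachable nodes, called the \emph{width} of $G$. Motivated by the long and
narrow graphs of pan-genomics, Kuosmanen et al.~\cite{KPG} gave an
$O(k|E|\log|V|)$-time MPC algorithm. C\'aceres, Cairo, Mumey, Rizzi and Tomescu
then computed the width in linear time for constant $k$~\cite{Width}, and an
MPC in time $O(k^3|V|+|E|)$~\cite{SSS} and finally $O(k^2|V|+|E|)$~\cite{PLT}.
Independently of the width, almost-linear flow algorithms~\cite{CKL,Det} give a
flow encoding an MPC in time $|E|^{1+o(1)}$. C\'aceres~\cite{MCC} obtained a
minimum chain partition within the same bound, and Kogan and Parter~\cite{KP}
obtained one in time $\widetilde O(|E|+|V|^{3/2})$. Each of these algorithms
pays either a polynomial in $k$ or a factor that grows with $|V|$.

We show that neither is necessary. Writing $\mu=\min(|E|,k|V|)$, we solve the
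MPC problem in time
\[
O\bigl(|E|+\mu\,k^{o(1)}\bigr)
\]
(Theorem~\ref{thm:mpc}). This is at most $|E|\,k^{o(1)}$, and also at most
$O(|E|+k^{1+o(1)}|V|)$. For example, if $|E|=O(|V|)$ and $k=\log|V|$, the best
previous bound is $O(|V|\log^2|V|)$, and ours is $|V|(\log|V|)^{o(1)}$. For
$k=|V|^{\Omega(1)}$ our bound is almost linear, as are the known ones, and we
claim no gain there.

The algorithm sweeps the topological order and keeps at most $k^2$ nodes that
stand in for everything seen so far. The closest earlier work is~\cite{Width},
whose sweep keeps the $O(k2^k)$ nodes lying on \emph{frontier antichains}. A
footnote there asks whether the number of such nodes is polynomial in $k$, and
the proof of Lemma~\ref{lem:ess} shows that it is. However, updating our set
node by node would still cost a polynomial in $k$ per node. The main step is
therefore to process a long window of nodes with only $k^{o(1)}$ passes of a
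flow algorithm. One flow, guided by one chain, identifies as redundant almost
all nodes that are tightly interleaved with that chain. After few well-chosen
chains, the remaining nodes fall into pieces that meet far fewer chains, and we
recurse on these pieces.

Several ingredients are borrowed. We use the divide-and-conquer edge
sparsification of~\cite{SSS} and the greedy set cover algorithm. Grouping nodes
by their reachability from and to pivots is familiar from parallel graph
algorithms~\cite{FHP,Fin}. Representative sets of polynomial size are in the
spirit of Kratsch and Wahlstr\"om~\cite{KW}, although our argument is
elementary.

Finally, we turn to co-linear chaining (CLC) of $N$ anchors between a sequence
and a DAG. Its overlap-limited version was solved in~\cite{KPG} in time
$O(k|E|\log|V|+kN\log N)$. With~\cite{PLT} this becomes
$O(k^2|V|+|E|+kN\log N)$, which is also the bound for chaining maximal exact
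matches in~\cite{RCM}, apart from reading the input strings. We replace
$k^2|V|$ by $k\mu$. We replace $kN\log N$ by $kN\log\log N+N\log N$
deterministically, or by $kN+N\log^2N$ in expectation (Theorem~\ref{thm:clc}).

\paragraph{Notation.}
We work on a word RAM. Nodes are identified with their positions in a
topological order, and in-neighbor lists are sorted. We assume
$|E|\ge|V|-1\geq 1$; otherwise read $|V|+|E|$ for $|E|$. We write $u\preceq v$
if $u$ reaches $v$ in $G$, and $u\prec v$ if in addition $u\ne v$. Every set
$P\subseteq V$ is regarded as a poset under $\preceq$, and $w(P)$ is its width.
A \emph{chain} is a set of pairwise comparable nodes. A set $X\subseteq P$ is
an \emph{up-set} of $P$ if $x\in X$, $y\in P$ and $x\preceq y$ imply $y\in X$.
Its complement in $P$ is a \emph{down-set}. A set $Q$ is \emph{convex} if every
path of $G$ between two nodes of $Q$ stays in $Q$. Intervals of the topological
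order are convex.

\section{The MPC algorithm}

A multiset of paths in a DAG is encoded by an integral flow. After splitting
each node into an edge, a lower bound of one forces that node to be covered
(see e.g.~\cite{KPG}). By a \emph{covering flow} we mean a flow of this kind
that covers a given set of nodes and does one of the following: it minimizes
the number of paths, it has a prescribed multiset of endpoints, or it minimizes
the sum of given costs of the endpoints. All three are minimum-cost flow
problems. We use two known results.
\begin{itemize}
\item An exact minimum-cost flow in a network with $M$ edges and polynomially
bounded integral data can be found deterministically in time
$M^{1+o(1)}$~\cite[Theorem~1.1]{Det}. We write $M\alpha(M)$ for this time
bound, where $\alpha(M)=M^{o(1)}$ is an explicit non-decreasing function.
\item Given a flow that encodes $q$ paths in a DAG with $M$ nodes and edges,
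the covered nodes can be partitioned into $q$ chains in time
$O(M\log(q+1))$~\cite{MCC}.
\end{itemize}

\subsection{Representative sets}

\begin{definition}
A set $Z\subseteq P$ \emph{represents} the poset $P$ if $w(X\cap Z)=w(X)$ for
every up-set $X$ of $P$.
\end{definition}

In particular, $w(Z)=w(P)$. If $Z$ represents $P$, then so does every set
between $Z$ and $P$, and so does every set that represents $Z$.

\begin{lemma}\label{lem:comp}
If $D$ is a down-set of $P$ and $Z$ represents $D$, then $Z\cup(P\setminus D)$
represents $P$.
\end{lemma}
\begin{proof}
Let $J$ be a maximum antichain of an up-set $X$ of $P$. Let $Y$ consist of the
elements of $X\cap D$ that are not below any element of $J\setminus D$. Then
$Y$ is an up-set of $D$ containing $J\cap D$, so $Y\cap Z$ contains an
antichain $J'$ with $|J'|\ge|J\cap D|$. No element of $J'$ is below an element
of $J\setminus D$, by the choice of $Y$. None is above one, because $D$ is a
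down-set. Hence $J'\cup(J\setminus D)$ is an antichain of size at least $|J|$.
\qed
\end{proof}

For $v\in P$, consider the up-sets $U(v)=\{x\in P: x\not\prec v\}$ and
$U^\circ(v)=U(v)\setminus\{v\}$. We call $v$ \emph{essential} in $P$ if
$w(U(v))>w(U^\circ(v))$, and we denote the set of essential elements by
$\Ess(P)$. Note that
\begin{equation}\label{eq:nest}
u\prec v \quad\Longrightarrow\quad
U(u)\supseteq U^\circ(u)\supseteq U(v)\supseteq U^\circ(v).
\end{equation}

\begin{lemma}\label{lem:ess}
The set $\Ess(P)$ represents $P$ and has at most $w(P)^2$ elements. Moreover,
if $a\preceq b$ and $w(U(a))=w(U^\circ(b))$, then no $v$ with
$a\preceq v\preceq b$ is essential.
\end{lemma}
\begin{proof}
The last claim follows from~\eqref{eq:nest}. Also by~\eqref{eq:nest}, the
positive integers $w(U(v))$ strictly decrease along the essential elements of a
chain. So a chain has at most $w(P)$ essential elements, and Dilworth's theorem
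gives the size bound.

Next, any two up-sets $X,Y$ satisfy
\begin{equation}\label{eq:super}
w(X\cup Y)+w(X\cap Y)\ge w(X)+w(Y).
\end{equation}
To see this, take maximum antichains $J\subseteq X$ and $J'\subseteq Y$. The
minimal elements of $J\cup J'$ form an antichain in $X\cup Y$. The set
$J\cup J'$ has no chain of three elements, and the elements of $J\cap J'$ are
incomparable to all its other elements. Therefore its non-minimal elements,
together with $J\cap J'$, form a second antichain. This one lies in $X\cap Y$,
since a non-minimal element of $J$ is above an element of $J'$, and vice versa.
The two antichains have total size $|J|+|J'|$, which proves~\eqref{eq:super}.

Now let $X$ be an up-set, and let $X_0\subseteq X$ be an inclusion-minimal
up-set with $w(X_0)=w(X)$. Let $J$ be a maximum antichain of $X_0$. By
minimality, $X_0$ is the up-set generated by $J$. Hence, for each $v\in J$, the
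set $X_0\setminus\{v\}$ is an up-set of smaller width, and $X_0\subseteq U(v)$.
Applying~\eqref{eq:super} to $X_0$ and $U^\circ(v)$ gives
\[
w(U(v))-w(U^\circ(v))\ \ge\ w(X_0)-w(X_0\setminus\{v\})\ \ge\ 1 .
\]
Thus $J\subseteq X\cap\Ess(P)$.
\qed
\end{proof}

The next lemma lets us apply the test of Lemma~\ref{lem:ess} along a whole
chain at once.

\begin{lemma}\label{lem:nested}
Let $X_1\supseteq\dots\supseteq X_q$ be up-sets of a DAG $H$. Let a path ending
at $v$ cost $|\{j: v\in X_j\}|$. In every minimum-cost path cover of $H$ and
for every $j$, exactly $w(X_j)$ paths end in $X_j$.
\end{lemma}
\begin{proof}
The cost of a cover is the sum over $j$ of the number of paths ending in $X_j$.
A path that meets $X_j$ ends in it, so the $j$-th term is at least $w(X_j)$. It
suffices to attain all these bounds simultaneously.

Consider Fulkerson's bipartite graph~\cite{Ful}, which joins a left copy of $x$
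to a right copy of $y$ whenever $x\prec y$. Its matchings correspond to chain
partitions, and the unmatched left copies are the last nodes of the chains.
Edges with left end in $X_j$ have both ends in $X_j$, so a maximum matching
among them leaves $w(X_j)$ left copies in $X_j$ unmatched. Build such matchings
for $j=q,q-1,\dots,1$, obtaining each from the previous one by augmenting
paths. A matched copy never becomes unmatched. Hence the final chain partition
has at most $w(X_j)$ last nodes in each $X_j$. Joining consecutive nodes of
each chain by paths gives the desired cover.
\qed
\end{proof}

\subsection{Windows}

Until the proof of Theorem~\ref{thm:mpc}, fix a guess $K\ge2$ for the width and
an integer $h\in[2..K]$. Put
\[
\lambda=1+\lfloor\log_hK\rfloor,\qquad B=K^{c\lambda},\qquad A=\alpha(B^3),
\]
where $c$ is a large constant. Note that $\log B=O(\log^2K)=O(K)$. We call a
task \emph{cheap} if it takes $O(K^\gamma)$ time, where $\gamma$ is one absolute
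constant that is large enough for all uses below. It depends neither on $h$ nor
on $c$, and $c$ is chosen after $\gamma$. All our networks will have
$O(B^2)\le B^3$ edges, so a covering flow costs $O(A)$ per edge.

A \emph{window} is an interval $W$ of at most $B$ nodes. We write $E[W]$ for
the edges with both ends in $W$, and likewise for other edge sets and node
sets. The following sparsification is essentially that of~\cite{SSS}.

\begin{lemma}\label{lem:window}
For a window $W$ we can compute a set $F\subseteq E[W]$ that preserves
reachability in $W$, a minimum covering flow of $(W,F)$, and a minimum chain
partition of $W$. We have $|F|\le k|W|\lceil\log B\rceil$, and the time is
$O(|E[W]|+(|W|+|F|)A\log^2B)$. If $w(W)\le K$, then after $O(|W|+|F|)$ further
time and a cheap task, testing $x\preceq y$ for $x,y\in W$ is cheap.
\end{lemma}
\begin{proof}
Recurse on the two halves of $W$. For each node $v$ of the second half, and
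each of the at most $k$ chains of the first half, keep only the last edge from
that chain to $v$. This preserves reachability. Then compute a minimum covering
flow on the kept edges and extract its chains. Every edge of $E[W]$ is filtered
once, in constant time. On each of the $\lceil\log B\rceil$ levels, a node
gains at most $k$ incoming edges, and the flows and chains cost
$O((|W|+|F|)A\log B)$.

For the queries, list for each ordered pair of chains the edges of $F$ between
them, in order of their tails, and store the suffix minima of their heads.
Starting from $x$, maintain the first node known to be reachable on each chain.
One round of updates takes $K^2$ binary searches. Consider a route from $x$ to
$y$ that moves forward along chains for free and uses as few edges of $F$ as
possible. It never returns to a chain that it has left, so $K$ rounds suffice.
\qed
\end{proof}

\subsection{Reducing a window}

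We now come to the main step. Let $W$ be a window, preprocessed as in
Lemma~\ref{lem:window}. In this subsection, ``chain'' refers to a chain of its
partition.

\begin{lemma}\label{lem:reduce}
Let $Z_0$ be a set of at most $K^2$ nodes that come before $W$, such that
$w(Z_0\cup W)\le K$. Suppose that testing $\preceq$ in $Z_0\cup W$ is cheap.
Then a set of at most $K^2$ nodes representing $Z_0\cup W$ can be computed in
time $O((B+|F|)\,Ah\log^2K)$.
\end{lemma}
\begin{proof}
We describe a procedure $\Reduce(Z,Q,r)$. Its input consists of a nonempty
convex set $Q\subseteq W$ that meets at most $r$ chains, and a set
$Z\subseteq(Z_0\cup W)\setminus Q$ of at most $K^2$ nodes, none of which is
reached from $Q$. It returns at most $K^2$ nodes representing $P=Z\cup Q$. The
initial call is $\Reduce(Z_0,W,K)$. Below, the up-sets $U(\cdot)$ and
$U^\circ(\cdot)$ are taken in $P$, and $\sigma=K^{\gamma+2}$.

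\smallskip\noindent\emph{Step 1: cells.}
Cut $Q$, in topological order, into at most $\sigma$ \emph{slices} of at most
$\lceil|Q|/\sigma\rceil$ nodes each. For a slice $S$ and a chain $i$ meeting
it, let $a_{S,i}$ and $b_{S,i}$ be the first and last nodes of that chain in
$S$. For $v\in S$, put
\[
I^-(v)=\{i: a_{S,i}\preceq v\},\qquad I^+(v)=\{i: v\preceq b_{S,i}\}.
\]
A \emph{cell} is a maximal set of nodes of one slice that agree on both $I^-$
and $I^+$.

If $v\prec v'$ lie in the same slice, then $I^-(v)\subseteq I^-(v')$ and
$I^+(v)\supseteq I^+(v')$. This has three consequences. First, cells are
convex. Second, if we sort the cells by slice and then by $|I^-|-|I^+|$, no
node reaches a node of an earlier cell. Third, the cells cut each chain of a
slice into at most $2K+1$ intervals. So there are at most $3K^2\sigma$ cells,
and finding the intervals by binary search is cheap for each slice.

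We will use the following property. If a cell $Q'\subseteq S$ contains a node
$x$ of chain $i$, then $i\in I^-(x)\cap I^+(x)$, and therefore
\begin{equation}\label{eq:sandwich}
a_{S,i}\preceq v\preceq b_{S,i}\qquad\text{for all }v\in Q'.
\end{equation}

\smallskip\noindent\emph{Step 2: choosing chains.}
Call a cell \emph{heavy} if it meets more than $r/h$ chains, and \emph{light}
otherwise. For any family of heavy cells, some chain meets more than a $1/h$
fraction of them. The greedy algorithm thus finds a set $I$ of at most
$1+h\ln(3K^2\sigma)=O(h\log K)$ chains such that every heavy cell meets a chain
of $I$. Trivially, also $|I|\le K$.

\smallskip\noindent\emph{Step 3: one flow per chosen chain.}
Build a DAG $H$ on $P$. Its edges are $F[Q]$, all comparabilities within $Z$,
and an edge from each $z\in Z$ to the first node of $Q$ that $z$ reaches on
each chain. Since $Q$ is convex, reachability in $H$ coincides with $\preceq$.

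Let $i\in I$, and let $S_1,S_2,\dots$ be the slices meeting chain $i$, in
order. By~\eqref{eq:nest},
\[
U(a_{S_1,i})\supseteq U^\circ(b_{S_1,i})\supseteq
U(a_{S_2,i})\supseteq U^\circ(b_{S_2,i})\supseteq\cdots .
\]
The complements of these sets are nested down-sets. Hence one incremental
backward search in $H$ yields the costs of Lemma~\ref{lem:nested}, and one
covering flow yields all the widths. Call the pair $(S,i)$ \emph{stable} if
$w(U(a_{S,i}))=w(U^\circ(b_{S,i}))$. The widths are non-increasing and lie in
$[0..K]$, so each $i\in I$ is in at most $K$ unstable pairs.

\smallskip\noindent\emph{Step 4: discarding.}
For each heavy cell $Q'$, in a slice $S$, pick a chain $i\in I$ that meets it.
If $(S,i)$ is stable, discard $Q'$. By~\eqref{eq:sandwich} and
Lemma~\ref{lem:ess}, such a cell contains no essential node. So the set $P'$ of
nodes of $P$ that are not discarded represents $P$. The remaining heavy cells
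lie in at most $K|I|\le K^2$ slices, so they contain at most
$K^2(|Q|/\sigma+1)$ nodes.

\smallskip\noindent\emph{Step 5: the remaining cells.}
Set $Z'\gets Z$, and scan the remaining cells in the order of Step~1.
\begin{itemize}
\item For a light cell $Q'$, set $Z'\gets\Reduce(Z',Q',r/h)$.
\item For a heavy cell, set $Z'\gets\Ess(Z'\cup\{v\})$ for each of its nodes
$v$, in topological order. Each such update concerns a poset of at most $K^2+1$
nodes, and is cheap by bipartite matching.
\end{itemize}
Finally, return $Z'$.

\smallskip\noindent\emph{Correctness.}
At any time, $Z$ and the nodes scanned so far form a down-set of $P'$. In
particular, the recursive calls have valid inputs. By Lemmas~\ref{lem:comp}
and~\ref{lem:ess} and induction, $Z'$ represents this down-set and has at most
$K^2$ nodes. At the end, $Z'$ represents $P'$, and hence $P$.

\smallskip\noindent\emph{Running time.}
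The heavy cells of Step~5 cost $O(K^{\gamma+2}(|Q|/\sigma+1))=O(|Q|+\sigma)$.
Therefore one call, without its recursive calls, takes time
\[
O\bigl((|Q|+|F[Q]|+\sigma K^\gamma)\,Ah\log K\bigr).
\]
A call at depth $j$ has $1\le r=K/h^j$, so there are at most $\lambda$ levels.
The sets $Q$ on one level are disjoint. There are at most
$2(3K^2\sigma)^{\lambda-1}$ calls, so for large enough $c$ the terms
$\sigma K^\gamma$ sum to $O(K^{c\lambda})=O(B)$. The total is
$O((B+|F|)\lambda Ah\log K)$, and $\lambda=O(\log K)$.
\qed
\end{proof}

\subsection{The sweep}

Cut $V$ into consecutive windows $W_1,\dots,W_\tau$, all of size $B$ except
possibly the last, and let $D_t=W_1\cup\dots\cup W_t$. Starting from
$Z_0=D_0=\emptyset$, we compute sets $Z_t\subseteq Z_{t-1}\cup W_t$ of at most
$K^2$ nodes, such that $Z_t$ represents $D_t$. The remaining difficulty is that
$Z_{t-1}$ may reach $W_t$ through nodes discarded long ago, and we can afford
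only constant time for each edge entering $W_t$.

For $u\in D_t$, let $\type_t(u)=\{z\in Z_t: z\preceq u\}$. Types are nested
along any chain. So if $w(D_t)\le K$, there are at most $\Lambda=K(K^2+1)$
distinct types. No node of a later window reaches $u$, and therefore
\begin{equation}\label{eq:type}
\type_t(u)=\type_s(u)\cap Z_t\qquad\text{for }u\in D_s\text{ and }s\le t.
\end{equation}

\begin{lemma}\label{lem:sweep}
In time $O(|E|+\mu Ah\log^6K)$ we can either certify that $k>K$, or compute a
flow encoding an MPC of $G$.
\end{lemma}
\begin{proof}
If $|V|\le B$, apply Lemma~\ref{lem:window} to $W=V$. Otherwise we make a
forward pass and a backward pass. We maintain a partition of the processed
nodes into \emph{classes} of equal current type, such that the class of a node
can be found in constant time. Each class stores its type.

\smallskip\noindent\emph{Forward pass.}
For $t=1,\dots,\tau$, apply Lemma~\ref{lem:window} to $W_t$, obtaining an edge
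set $F_t$. If $w(W_t)>K$, stop and report $k>K$. Otherwise scan the edges from
$D_{t-1}$ to $W_t$. For each class and each chain of $W_t$, \emph{store} one
edge from the class to the chain with the earliest head, if there is any. This
takes constant time per edge, and at most $\Lambda K$ edges are stored.

Let $P_t=Z_{t-1}\cup W_t$. We build a DAG $H_t$ on $P_t$ and an extra node
$\hat u$, called a \emph{port}, for each tail $u$ of a stored edge. Its edges
are:
\begin{itemize}
\item $(z,z')$ for all $z\prec z'$ in $Z_{t-1}$, which we know from the types;
\item $(z,\hat u)$ for each port $\hat u$ and each $z\in\type_{t-1}(u)$;
\item $(\hat u,v)$ for each stored edge $(u,v)$;
\item the edges of $F_t$.
\end{itemize}
Reachability in $H_t$ between nodes of $P_t$ coincides with $\preceq$. Indeed,
a path of $G$ from $z\in Z_{t-1}$ to $v\in W_t$ enters $W_t$ by some edge
$(u_0,v_0)$. The edge $(u,v_1)$ stored for the class of $u_0$ and the chain of
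$v_0$ satisfies $z\in\type_{t-1}(u)$ and $v_1\preceq v_0\preceq v$. The other
cases and the converse are immediate. By trying all stored edges, we also see
that testing $\preceq$ in $P_t$ is cheap.

By Lemma~\ref{lem:comp}, $P_t$ represents $D_t$. We compute $w(P_t)=w(D_t)$ by
a covering flow in $H_t$, and stop if it exceeds $K$. Otherwise we obtain $Z_t$
from Lemma~\ref{lem:reduce}.

It remains to update the classes. By binary search, cut the chains of $W_t$
into at most $\Lambda$ \emph{runs}, on each of which $\type_t$ is constant.
Each node points to its run. Each run records its type at creation and points
to its class. Initially, every new run is a class of its own. Update the types
of the old classes by~\eqref{eq:type}. Then merge classes of equal type into
the oldest among them, by redirecting the runs of the others.

A run is only redirected to older classes. All of these existed when its window
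was processed, and at that time there were at most $2\Lambda$ classes. So each
run is redirected at most $2\Lambda$ times. Apart from setting the node
pointers, the update is thus cheap per window in the amortized sense.
Moreover, by~\eqref{eq:type} and the recorded types, retrieving $\type_t(u)$
remains cheap at any later time.

\smallskip\noindent\emph{Backward pass.}
Call a multiset $T$ of nodes of $D_t$ \emph{feasible for $t$} if $D_t$ can be
covered by $|T|$ paths whose multiset of endpoints is $T$.

We claim that $T$ is feasible for $t$ whenever $Z_t$ can be covered by possibly
empty chains, one for each $u\in T$, with the chain of $u$ contained in
$\type_t(u)$. To prove this, add for each $u\in T$ a new maximal element
$u^*$, above exactly the nodes $x\preceq u$. These elements form an antichain
$T^*$, and $w(Z_t\cup T^*)=|T|$ by assumption. Lemma~\ref{lem:comp} gives
$w(D_t\cup T^*)=|T|$. So $D_t\cup T^*$ splits into $|T|$ chains, each ending in
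one element of $T^*$. Replacing $u^*$ by $u$ and joining consecutive nodes by
paths proves the claim.

Let $T_\tau$ consist of the last nodes of a minimum chain partition of
$Z_\tau$. Then $|T_\tau|=w(Z_\tau)=k$, and $T_\tau$ is feasible for $\tau$ by
the claim.

Suppose now that $T_t$ is feasible for $t$. For each $u\in T_t\cap D_{t-1}$,
add the port $\hat u$ and its incoming edges to $H_t$, if not yet present.
Compute a flow in $H_t$ that covers $P_t$ and has the following endpoints, with
multiplicity: $u$ for $u\in T_t\cap W_t$, and $\hat u$ for
$u\in T_t\cap D_{t-1}$. Such a flow exists, because we can restrict the paths
witnessing the feasibility of $T_t$ to $P_t$ and reconnect them in $H_t$. Let
$T_{t-1}$ contain each node $u$ as many times as the flow visits $\hat u$.

Consider any decomposition of this flow into paths. Each path either lies in
$W_t$ or visits exactly one port, and all its nodes from $Z_{t-1}$ come before
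that port. Hence the claim shows that $T_{t-1}$ is feasible for $t-1$. Also
$|T_{t-1}|\le|T_t|$. We output the flow on $F_t$, the flow on each edge
$(\hat u,v)$ as flow on $(u,v)$, and the number of paths starting at each node
of $W_t$.

Any cover of $D_{t-1}$ with endpoints $T_{t-1}$ is extended by this output to a
cover of $D_t$ with endpoints $T_t$. By induction, the outputs for
$t=\tau,\dots,1$ together encode $k$ paths covering $V$.

\smallskip\noindent\emph{Running time.}
We have $\tau B\le2|V|$ and
$\sum_t|F_t|\le\min(|E|,k|V|\lceil\log B\rceil)=O(\mu\log^2K)$. The cheap tasks
outside Lemma~\ref{lem:reduce} cost $O(B)$ per window, and $H_t$ has
$O(B+|F_t|)$ edges. Summing the bounds of Lemmas~\ref{lem:window}
and~\ref{lem:reduce} over all windows gives the stated time.
\qed
\end{proof}

Choosing the parameters, we obtain our main result.

\begin{theorem}\label{thm:mpc}
Let $G=(V,E)$ be a DAG of width $k$, and let $\mu=\min(|E|,k|V|)$. Without
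knowing $k$, we can deterministically compute a flow encoding an MPC, a minimum
chain partition and a maximum antichain of $G$ in time
$O(|E|+\mu\,k^{o(1)})$. The paths can be listed in additional time linear in
their total length.

If minimum-cost flow is solvable with $\alpha(M)=\log^{O(1)}M$, then the factor
$k^{o(1)}$ can be replaced by $\log^{O(1)}(2k)$.
\end{theorem}
\begin{proof}
For a given $K$, let $h$ be the power of two in $[2..K]$ that minimizes $hA$.
For any fixed $\varepsilon>0$, a choice $h=\Theta(K^\varepsilon)$ has
$\lambda=O(1/\varepsilon)$, and hence $A=K^{o(1)}$. Therefore
Lemma~\ref{lem:sweep} takes time $O(|E|+\mu g(K))$ for a non-decreasing
function $g(K)=K^{o(1)}$. If $\alpha$ is polylogarithmic, then the choice $h=2$
shows that $g(K)=\log^{O(1)}K$.

Start with $K_0=\max(2,\lceil|E|/|V|\rceil)$, and double the guess until the
algorithm succeeds. There are three cases.
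\begin{itemize}
\item If $k>K_0$, then $\mu=|E|$. There are $O(\log k)$ attempts, each of cost
$O(\mu g(2k))$.
\item If $k\le K_0\le k^2$, there is one attempt, of cost $O(|E|+\mu g(k^2))$.
\item If $k^2<K_0$, there is one attempt. Its cost is $O(|E|)$, because
$\mu g(K_0)\le|V|\sqrt{K_0}\,g(K_0)=O(|V|K_0)=O(|E|)$.
\end{itemize}
The resulting flow uses at most $\mu$ edges of $G$, so extracting its chains
takes $O(\mu\log(k+1))$ time. As usual, one search in the residual network
gives a maximum antichain, and following edges of positive flow gives the paths
(see e.g.~\cite[Section~2]{PLT}).
\qed
\end{proof}

\section{Co-linear chaining}

We consider the overlap-limited problem of~\cite{KPG}, in which consecutive
anchors may overlap in the sequence but not in the DAG.

\begin{problem}[Overlap-limited CLC]\label{prob:clc}
We are given a sequence $R$, a DAG $G$ and $N\ge4$ \emph{anchors}. Anchor $j$
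pairs a path of $G$, from node $s_j$ to node $e_j$, with an interval
$[c_j..d_j]\subseteq[1..|R|]$. Write $i\to j$ if $e_i\prec s_j$. A
\emph{solution} is a list of anchors in which any two consecutive anchors $i,j$
satisfy $i\to j$ and $d_i<d_j$. Find a solution whose intervals cover as many
positions of $R$ as possible.
\end{problem}

The recurrence of~\cite{KPG}, which follows~\cite{Abo}, uses two range maximum
queries per path. We first rewrite it so that a predecessor search suffices.
Put $x_j=c_j-1$, and define, in the topological order of the nodes $s_j$,
\[
g_j=\max\bigl(\{0\}\cup\{\min(C_i,\,x_j-o_i): i\to j\}\bigr),\qquad
C_j=g_j+d_j-x_j,\qquad o_j=d_j-C_j .
\]
Note that $\min(C_i,x_j-o_i)=C_i-\max(0,d_i-x_j)$, and that $\to$ is
transitive.

\begin{lemma}\label{lem:rec}
The optimum of Problem~\ref{prob:clc} is $\max_jC_j$. Given the anchors
attaining the maxima $g_j$, an optimal solution can be found in $O(N)$ time.
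\end{lemma}
\begin{proof}
Take an optimal solution with the fewest anchors. None of its intervals
contains another, so the values $c_j$ increase along it as well. An anchor $j$
that follows $i$ therefore adds $d_j-x_j-\max(0,d_i-x_j)$ positions. By
induction, $C_j$ is at least the coverage of the prefix ending at $j$.

Conversely, we construct for each $j$ a solution $\Gamma_j$ that covers at
least $C_j$ positions of $[1..d_j]$ and uses no anchors other than $j$ and
those $i$ with $i\to j$. If $g_j=0$, let $\Gamma_j=(j)$. Otherwise let $i$
attain $g_j$. Then $\Gamma_i$ covers at least $C_i-\max(0,d_i-x_j)=g_j$
positions of $[1..x_j]$.

Remove the last anchor $l$ of $\Gamma_i$ as long as $d_l\ge d_j$ and
$c_l\ge c_j$. This uncovers no position of $[1..x_j]$. If there is still a last
anchor $l$ and it has $d_l\ge d_j$, then its interval contains $[c_j..d_j]$,
and we are done. Otherwise append $j$. Along one traceback, these are $O(N)$
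stack operations.
\qed
\end{proof}

\begin{theorem}\label{thm:clc}
Problem~\ref{prob:clc} on a DAG of width $k$ can be solved deterministically in
time $O(|E|+k\mu+kN\log\log N+N\log N)$. It can also be solved, always
correctly, in expected time $O(|E|+k\mu+kN+N\log^2N)$.
\end{theorem}
\begin{proof}
Compute a minimum chain partition by Theorem~\ref{thm:mpc}. For each node, keep
only its last in-neighbor on each chain. This preserves reachability and leaves
at most $\mu$ edges. As in~\cite{Jag,KPG}, dynamic programming then gives, for
all nodes $v$ and chains $p$, the last node $\last[v,p]$ of chain $p$ that
strictly precedes $v$, if there is one. All this takes $O(|E|+k\mu)$ time.

Let $f_p(j)$ be the maximum of $\min(C_i,x_j-o_i)$ over the anchors $i$ that
end on chain $p$ no later than $\last[s_j,p]$, or $-\infty$ if there are none.
Then $g_j=\max(0,\max_pf_p(j))$. We visit the nodes $v$ in topological order.
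We first compute $C_j$ for the anchors with $s_j=v$. Then, for the anchors with
$e_i=v$, we insert the point $(C_i,o_i)$ into a structure for the chain of $v$.

This structure keeps only a \emph{staircase}: a point $(C,o)$ is dropped if
another kept point $(C',o')$ has $C'\ge C$ and $o'\le o$. Along the staircase,
$C$, $o$ and $d=C+o$ all strictly increase. For a given $x$, the value
$\min(C,x-o)$ equals $C$ if $d\le x$, and $x-o$ otherwise. So its maximum is
attained at one of the two neighbors of $x$ in the order by $d$. When a point
is inserted, its neighbors tell whether it is dominated. If it is not, the
points that it dominates are contiguous around it. An insertion that deletes
$\delta$ points therefore takes $O(1+\delta)$ dictionary operations, and each
point is deleted at most once.

\smallskip\noindent\emph{Deterministic algorithm.}
Sort all values $d_j$ and $x_j$, and store each staircase in a van Emde Boas
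tree~\cite{vEB} on their ranks. Evaluate $f_p(j)$ right after visiting
$\last[s_j,p]$; these are the forward propagation links of~\cite{KPG}. There
are $O(kN)$ operations, each of cost $O(\log\log N)$.

\smallskip\noindent\emph{Randomized algorithm.}
Store each staircase in a balanced search tree made persistent by path copying.
When we visit $s_j$, any single $f_p(j)$ can then be evaluated in $O(\log N)$
time. We also need to find quickly all chains that beat a given threshold.

Associate with anchor $i$ the quadrant
$\{(a,b)\in\mathbb Z^2: a\le C_i,\ b\ge o_i\}$. When $i$ is inserted into chain
$p$ and deletes $\delta$ points, consider the part of its quadrant not covered
by earlier quadrants of chain $p$. This part splits into at most $1+\delta$
disjoint rectangles, possibly unbounded. Label them $(p,e_i)$ and add them to
one global collection. The collection has $O(N)$ rectangles, and those of one
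chain are disjoint.

For an integer $\theta$, we have $\min(C_i,x_j-o_i)>\theta$ exactly when the
quadrant of $i$ contains the point $(\theta+1,\,x_j-\theta-1)$. Hence
$f_p(j)>\theta$ if and only if this point lies in a rectangle whose label
$(p,e)$ satisfies $e\le\last[s_j,p]$. At most $k$ rectangles contain the point.

After $O(n\log n)$ preprocessing of $n$ axis-parallel rectangles, those
containing a query point can be reported in $O(\log n)$ time plus constant time
for each~\cite{Chaz}. The logarithmic method~\cite{BS} adds insertions in
amortized time $O(\log^2N)$, at the price of one more logarithm in the search
time. So all chains with $f_p(j)>\theta$ can be listed in time $O(\log^2N+k)$.

To compute $g_j$ we sample, in the spirit of Chan's randomized optimization
technique~\cite{Chan}. Evaluate $f_p(j)$ for $q=\lceil k/\log N\rceil$ distinct
random chains, and let $\theta$ be the maximum of $0$ and these values. List
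the chains with $f_p(j)>\theta$, and evaluate those too. The largest of
$\theta$ and their values is $g_j$. The expected number of chains that beat the
whole sample is at most $k/(q+1)\le\log N$. Hence anchor $j$ costs
$O(k+\log^2N)$ in expectation.

In both algorithms, Lemma~\ref{lem:rec} then yields the solution.
\qed
\end{proof}

\section{Discussion}

Theorem~\ref{thm:mpc} stops short of linear time for all $k$, and further
progress is tied to matching. Orient a bipartite graph from left to right. Its
minimum chain partitions then correspond to its maximum matchings. So an
algorithm running in time $O(|E|f(k))$, with $f$ non-decreasing, solves
bipartite matching in time $O(|E|f(|V|))$. In particular, a polylogarithmic $f$
would imply near-linear bipartite matching, and by Theorem~\ref{thm:mpc} it is
implied by near-linear minimum-cost flow.

If the paths must be written out, their total length can be
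$\Omega(k|V|)$~\cite{MCC}, and the natural target is $O(|E|+k|V|)$. We attain
it whenever $|E|\le k^{1-\varepsilon}|V|$ or $|E|\ge k^{1+\varepsilon}|V|$, for
any fixed $\varepsilon>0$. In between we lose a factor $k^{o(1)}$. Removing it
would give bipartite matching in $O(|V|^2)$ time, which we do not know how to
achieve.

For chaining, we leave open whether the anchors can be handled in time
$O(kN+N\log N)$, and we have not treated anchors that overlap in the DAG.
Finally, the MPC algorithm uses large windows and almost-linear flow solvers.
It has not been implemented, and we make no claim about its speed in practice.

\end{document}
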